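\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{dfn}[thm]{Definition}
\newdefinition{xpl}[thm]{Example}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{ass}{Assumption}
\newproof{proof}{Proof}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}

\title{Chains of Orbit Closures in Stone--\v{C}ech Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Rudin's problem on maximal orbit closures for every countable group, extending Zelenyuk's solution for the integers.  More generally, we show that the topologically transitive subsystems of any countable family of partial maps, acting on ultrafilters, form a tree.  This determines the order types of all chains of principal left ideals in $\beta G$ and yields the descending chain condition for prime ideals in uniform Roe algebras of spaces with property A.  Infinite increasing chains do occur once the group is as large as a measurable cardinal.
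\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A group $G$ acts by left translation on its Stone--\v{C}ech compactification $\beta G$.  The orbit closures of this action are the principal left ideals $(\beta G)p$ of the semigroup $\beta G$.  When $G$ is countable, any two of them are nested or disjoint, and it is well known that they can form long decreasing chains (see \cite[Chapter 6]{HS}).

Increasing chains have proved much harder to understand.  The basic questions, which go back to M.~E.~Rudin in the case $G=\Z$ (see \cite{HvM} and \cite{HvMS}), are the following.
\begin{enumerate}
\item Does every point of $G^*=\beta G\setminus G$ lie in a maximal orbit closure of $G^*$?
\item Is every strictly increasing sequence of orbit closures finite?
\end{enumerate}
The analogue of the second question for right ideals has a negative answer, by \cite{HvMS} (where the opposite convention for the product is used).  There are even increasing $\omega_1$-sequences of idempotents in the right preorder, for every countably infinite group, by \cite{HS18}.  For orbit closures, the problem stayed open until Zelenyuk \cite{Z} answered both questions positively for $\Z$.  He also deduced that increasing chains of idempotents in $\beta\Z$ are finite.  We know of no earlier answer for countable groups in general.

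Here we answer both questions for all countable groups.  In fact neither the group structure nor the freeness of the action plays any role, and orbit closures can be replaced by the larger class of topologically transitive closed sets.  Our main result, Theorem \ref{ACC}, says that
\begin{quote}
\emph{for any countable family of partial maps on a set $\Omega$, every increasing sequence of transitive subsets of $\beta\Omega$ is eventually constant.}
\end{quote}
This goes beyond the corresponding result of \cite{Z} even for $\Z$, as transitive sets need not be orbit closures, or even separable.  The extra generality is what is needed for C*-algebras.  Indeed, for a metric space $X$ with property A, transitive subsets of $\beta X$ correspond to prime ideals of the uniform Roe algebra, by the ideal theory of \cite{CW04} and \cite{CW05} (see also \cite{BBE} for a recent study of the dynamics on $\beta X$).

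\subsection{Motivation}

Nothing like this holds in metrisable flows.  For example, forbidding $n$ consecutive $1$s defines a transitive subshift of $2^\Z$, and these increase strictly with $n$.  As $2^\Z$ is a factor of $\beta\Z$, any finite part of this chain can be lifted to $\beta\Z$, by starting at the top and working down.  So the obstruction has to involve the whole sequence at once.

What distinguishes $\beta\Omega$ is that it can see arbitrary functions $f:\Omega\rightarrow\N$, including those defined by a recursion with no base case.  Given $F_0\subsetneq F_1\subsetneq\cdots$, we would like functions satisfying
\[f_n=f_{n+1}+1\]
near some point of $F_0$.  This is absurd as long as $f_0$ is finite at that point, so the issue is to keep the values finite.  We do this by resetting $f_n$ to $0$ wherever $f_{n+1}$ looks too large.

To decide what is too large, we compare the values of $f_{n+1}$ on a long finite piece of an orbit with the time that the orbit takes to leave a neighbourhood of $F_n$.  Transitivity ensures that an unbounded function always triggers the reset, while a function bounded on $F_{n+2}$ never triggers it on $F_n$.  As the test only looks at finitely many values, the recursion can be solved by compactness.  The overall shape of the argument is reminiscent of the proofs that there are no definable descending sequences in the jump hierarchy (see \cite{EP} and \cite{St}), although we use no results from there or from \cite{Z}.

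\subsection{Outline}

We fix notation in \S\ref{Preliminaries} and give examples of transitive sets in \S\ref{Examples}.  Hitting times are introduced in \S\ref{HittingTimes}, where they are used to show that transitive sets are nested or disjoint.  The main theorem is proved in \S\ref{Counters}.

We then turn to consequences.  In \S\ref{LeftIdeals} we solve Rudin's problem for countable groups and show that the chains of principal left ideals, under reverse inclusion, realise exactly the ordinals below $\mathfrak{c}^+$.  In \S\ref{Idempotents} we rule out infinite increasing chains of idempotents in $\beta S$, for all countable left cancellative semigroups $S$.  Prime ideals of uniform Roe algebras are treated in \S\ref{PrimeIdeals}.  Finally, \S\ref{Uncountable} shows that countability cannot be dropped from the main theorem, and that $\beta G$ itself has infinite increasing chains whenever $|G|$ is at least a measurable cardinal.  We do not settle the case of $\beta G$ for uncountable $G$ below the first measurable.

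\section{Transitive Sets}

\subsection{Preliminaries}\label{Preliminaries}

Let $\N=\{0,1,2,\ldots\}$.  We view $\beta\Omega$ as the space of ultrafilters on $\Omega$, with the basis of clopen sets $\overline{A}=\{p\in\beta\Omega:A\in p\}$, for $A\subseteq\Omega$.  We say that $A$ \emph{meets} $F\subseteq\beta\Omega$ if $\overline{A}\cap F\neq\emptyset$.

A statement about points $x\in\Omega$ \emph{holds at} $p\in\beta\Omega$ if the set of $x$ satisfying it belongs to $p$.  It \emph{holds on} $F\subseteq\beta\Omega$ if it holds at every $p\in F$.  As each $\overline{A}$ is closed,
\[\tag{Density}\label{Density}\textrm{a statement holding on a dense subset of $F$ holds on $F$.}\]
A function $f:\Omega\rightarrow\N$ is \emph{finite at} $p$ if $f\leq k$ at $p$, for some $k\in\N$, and is \emph{infinite at} $p$ otherwise.  It is \emph{infinite on} $F$ if it is infinite at every $p\in F$, and \emph{bounded on} $F$ if $f\leq k$ on $F$, for some $k\in\N$.

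For a partial map $s$ on $\Omega$, let $s^{-1}[A]=\{x\in\dom(s):s(x)\in A\}$.  Then $s$ extends to a continuous map on $\overline{\dom(s)}$ given by
\[s(p)=\{A\subseteq\Omega:s^{-1}[A]\in p\}.\]
The following is in force for the whole of this section.

\begin{ass}
\textbf{$\Gamma=\{s_0,s_1,\ldots\}$ is a countable set of partial maps on $\Omega$.}
\end{ass}

The set $\Omega$ may be uncountable, and the maps need not be injective.

\begin{dfn}
A closed set $F\subseteq\beta\Omega$ is \emph{invariant} if $s(p)\in F$ whenever $s\in\Gamma$, $p\in F$ and $\dom(s)\in p$.  A non-empty closed invariant set $F$ is \emph{transitive} if, whenever $A$ and $B$ meet $F$, so does $B\cap s^{-1}[A]$, for some $s\in\Gamma$.
\end{dfn}

We use these definitions in the following form.  If $F$ is invariant then
\[\tag{Invariant}\label{Invariant}A\textrm{ does not meet }F\quad\Rightarrow\quad\textrm{no }s_i^{-1}[A]\textrm{ meets }F.\]
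If $F$ is transitive then
\[\tag{Transitive}\label{Transitive}A\textrm{ meets }F\quad\Rightarrow\quad\{p\in F:\exists i\ (s_i^{-1}[A]\in p)\}\textrm{ is dense in }F.\]

\subsection{Examples}\label{Examples}

\begin{xpl}\label{Orbits}
Assume $\Gamma$ is an inverse monoid of partial bijections, i.e. it contains the identity and is closed under compositions and inverses.  For example, $\Gamma$ could be a group of permutations.  Then every \emph{orbit closure}
\[\mathcal{O}(p)=\mathrm{cl}\{s(p):s\in\Gamma\textrm{ and }\dom(s)\in p\}\]
is transitive.  Indeed, it is invariant because each $s\in\Gamma$ acts continuously on a clopen set.  If $A$ and $B$ meet $\mathcal{O}(p)$ then $A\in s(p)$ and $B\in t(p)$, for some $s,t\in\Gamma$, and so $B\cap(st^{-1})^{-1}[A]\in t(p)$.
\end{xpl}

\begin{xpl}
Assume $\Gamma$ is a group of permutations and $\mu$ is an ergodic invariant Radon probability measure on $\beta\Omega$.  Then the support of $\mu$ is transitive.  Indeed, $A$ meets the support precisely when $\mu(\overline{A})>0$, and in this case the translates of $\overline{A}$ cover a set of full measure.
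\end{xpl}

A transitive subset of $\beta\Z$ that is not an orbit closure is given in Example \ref{NonSeparable}.

\subsection{Hitting Times}\label{HittingTimes}

For $A\subseteq\Omega$ and $x\in\Omega$, define the \emph{hitting time}
\[h_A(x)=\min\{i:x\in s_i^{-1}[A]\},\]
where $\min\emptyset=\infty$.  Our first use of it is a version of the classical separation argument for $\sigma$-compact subsets of $\beta\Omega$ (compare \cite[Theorem 3.40 and Corollary 6.20]{HS}).

\begin{prp}\label{Nested}
Any two transitive sets are nested or disjoint.
\end{prp}

\begin{proof}
Assume that neither of the transitive sets $E$ and $F$ contains the other.  Take $A$ meeting $E$ but not $F$, and $B$ meeting $F$ but not $E$.  Suppose $p\in E$ contains $s_i^{-1}[A]$.  By \eqref{Invariant}, $p$ contains none of the sets $s_j^{-1}[B]$, so $h_A\leq i<h_B$ at $p$.  By \eqref{Transitive} and \eqref{Density}, $h_A<h_B$ on $E$.  Likewise $h_B<h_A$ on $F$, and hence $E\cap F=\emptyset$.
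\end{proof}

\begin{prp}\label{Scale}
If $E\subsetneq F$, where $E$ is closed and invariant and $F$ is transitive, then there is $d:\Omega\rightarrow\N$ which is infinite on $E$ and finite at densely many points of $F$.
\end{prp}

\begin{proof}
Take $A$ meeting $F$ but not $E$ and let $W=\bigcup_is_i^{-1}[A]$.  Define $d=h_A$ on $W$ and $d=0$ elsewhere.  If $s_i^{-1}[A]\in p$ then $d\leq i$ at $p$ and $W\in p$.  By \eqref{Transitive}, $d$ is therefore finite at densely many points of $F$.  By \eqref{Density}, $W$ belongs to every point of $F$.

Now take $p\in E$ and $k\in\N$.  By \eqref{Invariant},
\[\{x\in W:d(x)\leq k\}=\bigcup_{i\leq k}s_i^{-1}[A]\notin p.\]
As $W\in p$, it follows that $d>k$ at $p$.
\end{proof}

\subsection{Counters}\label{Counters}

Given $r,f:\Omega\rightarrow\N$, define the \emph{maximal function} $M_rf:\Omega\rightarrow\N$ by
\[M_rf(x)=\max\big(\{f(x)\}\cup\{f(s_i(x)):i\leq r(x)\textrm{ and }x\in\dom(s_i)\}\big).\]

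\begin{prp}\label{Maximal}
Take $r,f:\Omega\rightarrow\N$ and a transitive set $F$.
\begin{enumerate}
\item\label{MaxBounded} If $r$ is finite at densely many points of $F$ and $f$ is bounded on $F$ then $M_rf$ is bounded on $F$.
\item\label{MaxInfinite} If $r$ is infinite on $F$ and $f$ is not bounded on $F$ then $M_rf$ is infinite on $F$.
\end{enumerate}
\end{prp}

\begin{proof}
For $k\in\N$, let $A_k=\{x\in\Omega:f(x)>k\}$.
\begin{enumerate}
\item Take $k$ such that $A_k$ does not meet $F$.  If $p\in F$ and $r\leq l$ at $p$ then, by \eqref{Invariant}, $p$ contains none of $A_k,s_0^{-1}[A_k],\ldots,s_l^{-1}[A_k]$.  Thus $M_rf\leq k$ at $p$.  Such $p$ are dense in $F$, so $M_rf\leq k$ on $F$, by \eqref{Density}.

\item Take any $k\in\N$ and note that $A_k$ meets $F$.  If $p\in F$ contains $s_i^{-1}[A_k]$ then $M_rf>k$ at $p$, because $r\geq i$ at $p$.  By \eqref{Transitive} and \eqref{Density}, $M_rf>k$ on $F$.
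\end{enumerate}
\end{proof}

We can now construct a map which adds $1$ to bounded functions and resets unbounded ones.

\begin{prp}\label{Counter}
For any transitive sets $F_0\subsetneq F_1\subsetneq F_2$, we have $d:\Omega\rightarrow\N$ and $T:\N^\Omega\rightarrow\N^\Omega$ with the following properties.
\begin{enumerate}
\item\label{Local} $T$ is continuous in the product topology, and $Tf(x)\leq d(x)+1$ for all $f$ and $x$.
\item\label{Reset} $Tf$ is bounded on $F_1$, for every $f$.
\item\label{Step} If $f$ is bounded on $F_2$ then $Tf=f+1$ on $F_0$.
\end{enumerate}
\end{prp}

\begin{proof}
Apply Proposition \ref{Scale} to $F_0\subsetneq F_1$ to obtain $d$, and to $F_1\subsetneq F_2$ to obtain $r$.  Define
\[Tf(x)=\begin{cases}f(x)+1&\textrm{if }M_rf(x)\leq d(x),\\0&\textrm{otherwise}.\end{cases}\]
\begin{enumerate}
\item The value $Tf(x)$ is determined by the values of $f$ on a finite set that depends only on $x$, so $T$ is continuous.  The bound follows from $f\leq M_rf$.

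\item If $f$ is bounded on $F_1$ then so is $Tf\leq f+1$.  Otherwise, as $r$ is infinite on $F_1$, Proposition \ref{Maximal}(\ref{MaxInfinite}) shows that $M_rf$ is infinite on $F_1$.  As $d$ is finite at densely many points of $F_1$, \eqref{Density} yields $M_rf>d$ on $F_1$.  Thus $Tf=0$ on $F_1$.

\item As $r$ is finite at densely many points of $F_2$, Proposition \ref{Maximal}(\ref{MaxBounded}) shows that $M_rf$ is bounded on $F_2$ and hence on $F_0$.  As $d$ is infinite on $F_0$, it follows that $M_rf\leq d$ on $F_0$.  Thus $Tf=f+1$ on $F_0$.
\end{enumerate}
\end{proof}

\begin{thm}\label{ACC}
Every increasing sequence of transitive subsets of $\beta\Omega$ is eventually constant.
\end{thm}

\begin{proof}
If not, we have transitive sets $F_0\subsetneq F_1\subsetneq\cdots$.  For each $n$, let $d_n$ and $T_n$ be given by Proposition \ref{Counter} applied to $F_n\subsetneq F_{n+1}\subsetneq F_{n+2}$.  Consider the compact space
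\[K=\prod_{n\in\N}\prod_{x\in\Omega}\{0,\ldots,d_n(x)+1\},\]
whose points we view as sequences of functions $f_n:\Omega\rightarrow\N$.  For $N\in\N$, let
\[K_N=\{(f_n)\in K:f_n=T_nf_{n+1}\textrm{ for all }n<N\}.\]
By Proposition \ref{Counter}(\ref{Local}), $K_N$ is closed.  It is also non-empty, as we can set $f_n=0$, for $n\geq N$, and then define $f_{N-1},\ldots,f_0$ in turn.  The sets $K_N$ decrease, so compactness yields $(f_n)$ with
\[f_n=T_nf_{n+1},\quad\textrm{for all }n\in\N.\]

By Proposition \ref{Counter}(\ref{Reset}), $f_n$ is bounded on $F_{n+1}$, for every $n$.  So $f_{n+1}$ is bounded on $F_{n+2}$, and Proposition \ref{Counter}(\ref{Step}) gives $f_n=f_{n+1}+1$ on $F_n\supseteq F_0$.  Take any $p\in F_0$.  As $f_0$ is bounded on $F_1$, we have $k\in\N$ with $f_0\leq k$ at $p$.  But the first $k+1$ of the equations above give $f_0=f_{k+1}+k+1>k$ at $p$, a contradiction.
\end{proof}

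In other words, the transitive sets form a tree in the set theoretic sense.

\begin{cor}\label{Tree}
The transitive sets containing any given point of $\beta\Omega$ are well-ordered by reverse inclusion.
\end{cor}

\begin{proof}
They are linearly ordered, by Proposition \ref{Nested}, so Theorem \ref{ACC} applies.
\end{proof}

\section{Ideals}

For a semigroup $S$, the product on $\beta S$ is given by
\[A\in pq\qquad\Leftrightarrow\qquad\{x\in S:\{t\in S:xt\in A\}\in q\}\in p.\]
This is associative and each map $p\mapsto pq$ is continuous, so $(\beta S)q=\mathrm{cl}(Sq)$ (see \cite[Chapter 4]{HS}).

\subsection{Left Ideals}\label{LeftIdeals}

In this subsection we take $\Gamma$ to be the left translations of a group.

\begin{ass}
\textbf{$G$ is a countably infinite group acting on $\Omega=G$.}
\end{ass}

Then $\mathcal{O}(p)=(\beta G)p$, and $G^*$ is closed and invariant.  The answer to Rudin's problem follows at once.

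\begin{cor}\label{Rudin}
Every strictly increasing sequence of principal left ideals of $\beta G$ is finite.  Every point of $G^*$ lies in a unique maximal orbit closure of $G^*$.
\end{cor}

\begin{proof}
Principal left ideals are transitive, by Example \ref{Orbits}, so Theorem \ref{ACC} gives the first statement.  By Corollary \ref{Tree}, there is a largest orbit closure in $G^*$ containing any given $p\in G^*$, which gives the second.
\end{proof}

Apart from cardinality, there are no other restrictions on chains.

\begin{thm}\label{OrderTypes}
For any linear order $L$, the following are equivalent.
\begin{enumerate}
\item\label{OTi} $L$ is isomorphic to a chain of principal left ideals of $\beta G$ under $\supseteq$.
\item\label{OTt} $L$ is isomorphic to a chain of transitive subsets of $\beta G$ under $\supseteq$.
\item\label{OTo} $L$ is isomorphic to an ordinal $\alpha<\mathfrak{c}^+$.
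\end{enumerate}
\end{thm}

\begin{proof}\
\begin{itemize}
\item[(\ref{OTi})$\Rightarrow$(\ref{OTt})] See Example \ref{Orbits}.

\item[(\ref{OTt})$\Rightarrow$(\ref{OTo})] By Theorem \ref{ACC}, the chain can be written as a strictly decreasing family $(F_\gamma)_{\gamma<\alpha}$, for some ordinal $\alpha$.  Whenever $\gamma+1<\alpha$, take $A_\gamma\subseteq G$ meeting $F_\gamma$ but not $F_{\gamma+1}$.  These sets are distinct, so $|\alpha|\leq\mathfrak{c}$.

\item[(\ref{OTo})$\Rightarrow$(\ref{OTi})] We lift a chain from a full shift in the usual way.  For $\gamma<\alpha$, let
\[K_\gamma=\{z\in2^\alpha:z(\delta)=0\textrm{ for all }\delta<\gamma\}\qquad\textrm{and}\qquad Y_\gamma=K_\gamma^G,\]
where $G$ acts by $(g\xi)(h)=\xi(hg)$.  The flows $Y_\gamma$ strictly decrease.  As $|\alpha|\leq\mathfrak{c}$, each $K_\gamma$ has a countable dense subset $D_\gamma$, by the Hewitt--Marczewski--Pondiczery theorem (see \cite[\S2.3]{E}).  There are countably many finite partial functions from $G$ to $D_\gamma$.  As $G$ is infinite, we can copy them onto disjoint right translates of their domains, and so obtain $\xi_\gamma\in Y_\gamma$ with dense orbit.

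Let $\pi:\beta G\rightarrow Y_0$ be the continuous extension of $g\mapsto g\xi_0$, which is equivariant and surjective.  We recursively choose
\[p_\gamma\in\pi^{-1}\{\xi_\gamma\}\cap\bigcap_{\delta<\gamma}(\beta G)p_\delta.\]
This is possible by compactness, because the sets $(\beta G)p_\delta$ already chosen decrease and $\pi[(\beta G)p_\delta]=Y_\delta\ni\xi_\gamma$.  The resulting chain is strictly decreasing, as its image under $\pi$ is.
\end{itemize}
\end{proof}

The same map $\pi$ shows that Theorem \ref{ACC} is not just about orbit closures.

\begin{xpl}\label{NonSeparable}
Take $\alpha=\omega_1$ above and let $K\subseteq2^{\omega_1}$ be the closed set of points with at most one non-zero coordinate.  Any two non-empty open subsets of $Y=K^G$ have intersecting translates, so $Y$ is not the union of two proper closed invariant subsets.  By Zorn's lemma, there is a closed invariant $F\subseteq\beta G$ which is minimal subject to $\pi[F]=Y$.

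If $F$ were not transitive, it would have two disjoint non-empty relatively open invariant subsets.  Their complements in $F$ would cover $F$, so one of them would map onto $Y$, contradicting minimality.  Thus $F$ is transitive.  But $F$ maps onto $K$, which has uncountably many isolated points, so $F$ is not separable and hence not an orbit closure.
\end{xpl}

\subsection{Idempotents}\label{Idempotents}

Idempotents are preordered and ordered respectively by
\begin{align*}
p\leq_Lq\qquad&\Leftrightarrow\qquad p=pq.\\
p\leq q\qquad&\Leftrightarrow\qquad p=pq=qp.
\end{align*}
Because Theorem \ref{ACC} allows partial maps, we can handle semigroups which do not embed in any group.

\begin{thm}
Let $S$ be a countable left cancellative semigroup.  If $p_0\leq_Lp_1\leq_L\cdots$ are idempotents in $\beta S$ then $p_{n+1}\leq_Lp_n$, for all large $n$.  In particular, every $\leq$-increasing sequence of idempotents in $\beta S$ is eventually constant.
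\end{thm}

\begin{proof}
The left translations of $S$ are injective, so they generate a countable inverse monoid $\Gamma$ of partial bijections of $S$.  For all $s\in\Gamma$, $x\in\dom(s)$ and $t\in S$,
\[xt\in\dom(s)\qquad\textrm{and}\qquad s(xt)=s(x)t,\]
as this holds for left translations and their inverses and is preserved by composition.  By the definition of the product on $\beta S$, it follows that $s(zq)=s(z)q$ whenever $z,q\in\beta S$ and $\dom(s)\in z$.  Consequently, the closed set
\[Z_n=\{z\in\beta S:zp_n=z\}\]
is invariant.  It contains $p_n$, so $\mathcal{O}(p_n)\subseteq Z_n$.

Now $p_n=p_np_{n+1}\in\mathrm{cl}(Sp_{n+1})\subseteq\mathcal{O}(p_{n+1})$, so the sets $\mathcal{O}(p_n)$ increase.  By Example \ref{Orbits} and Theorem \ref{ACC}, for all large $n$ we have $p_{n+1}\in\mathcal{O}(p_n)\subseteq Z_n$, i.e. $p_{n+1}=p_{n+1}p_n$.  If also $p_n\leq p_{n+1}$ then this says that $p_{n+1}=p_n$.
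\end{proof}

In particular, every idempotent of $\beta S\setminus S$ lies below one which is maximal in $\beta S\setminus S$.  Some cancellation is needed, as the semigroup $(\N,\min)$ shows.

\subsection{Prime Ideals}\label{PrimeIdeals}

\begin{ass}
\textbf{$X$ is a metric space in which, for each $R$, the balls of radius $R$ have uniformly bounded finite cardinality.}
\end{ass}

A \emph{partial translation} is a partial bijection $s$ of $X$ which moves points a uniformly bounded distance.  It defines a partial isometry $v_s$ on $\ell^2(X)$.  These operators, together with $\ell^\infty(X)$, generate the \emph{uniform Roe algebra} $C^*_u(X)$.

For each $R\in\N$, the set of pairs at distance at most $R$ is covered by the graphs of finitely many partial translations.  Fix a countable set $\Gamma$ of partial translations containing such a cover for every $R$.  Then the operators $fv_s$, for $f\in\ell^\infty(X)$ and $s\in\Gamma$, span a dense subspace of $C^*_u(X)$.  When $X$ is a countable group with a proper right invariant metric, we take $\Gamma$ to be the left translations.

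All ideals of $C^*_u(X)$ below are closed and two-sided, and prime ideals are proper.  For an ideal $I$, let
\[Z(I)=\{p\in\beta X:1_A\notin I\textrm{ for all }A\in p\}.\]
This is closed, and $A$ meets $Z(I)$ precisely when $1_A\notin I$.  It is invariant because $1_{s^{-1}[A]}=v_s^*1_Av_s$.  We need the following theorem of Chen and Wang (see \cite{CW04} and \cite{CW05}).
\begin{quote}
\emph{If $X$ has Yu's property A then $I\mapsto Z(I)$ is an order anti-isomorphism from the ideals of $C^*_u(X)$ onto the closed invariant subsets of $\beta X$.}
\end{quote}

\begin{prp}\label{PrimeTransitive}
If $P$ is a prime ideal of $C^*_u(X)$ then $Z(P)$ is transitive.  The converse holds when $X$ has property A.
\end{prp}

\begin{proof}
Assume $P$ is prime.  As $1\notin P$, $Z(P)\neq\emptyset$.  If $A$ and $B$ meet $Z(P)$ then $1_A,1_B\notin P$, so $1_AC^*_u(X)1_B\nsubseteq P$.  As $P$ is a closed subspace, we have $f\in\ell^\infty(X)$ and $s\in\Gamma$ with $1_Afv_s1_B\notin P$.  Thus $w=1_Av_s1_B\notin P$, and hence $1_{B\cap s^{-1}[A]}=w^*w\notin P$.  So $B\cap s^{-1}[A]$ meets $Z(P)$.

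Conversely, assume $X$ has property A and $Z(P)$ is transitive, so in particular $P$ is proper.  Take ideals $I,J\nsubseteq P$.  By the theorem above, neither $Z(I)$ nor $Z(J)$ contains $Z(P)$, so we have $A$ and $B$ with $1_A\in I\setminus P$ and $1_B\in J\setminus P$.  Transitivity yields $s\in\Gamma$ with $1_Bv_s^*1_Av_s=1_{B\cap s^{-1}[A]}\notin P$.  This element lies in $I\cap J$, so $I\cap J\nsubseteq P$.
\end{proof}

\begin{thm}
If $X$ has property A then the prime ideals of $C^*_u(X)$ satisfy the descending chain condition, and those contained in any given proper ideal are well-ordered by inclusion.

If, moreover, $X$ is a countably infinite group then the order types of chains of prime ideals are exactly the ordinals below $\mathfrak{c}^+$.
\end{thm}

\begin{proof}
By Proposition \ref{PrimeTransitive}, $P\mapsto Z(P)$ is an order anti-isomorphism from prime ideals onto transitive sets.  Also $Z(I)\neq\emptyset$ when $I$ is proper.  Now apply Theorem \ref{ACC}, Corollary \ref{Tree} and Theorem \ref{OrderTypes}.
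\end{proof}

Even without property A, the first half of Proposition \ref{PrimeTransitive} shows that $P_n\cap\ell^\infty(X)$ is eventually constant, for any decreasing sequence $(P_n)$ of prime ideals.

\subsection{Uncountable Groups}\label{Uncountable}

We now drop all countability assumptions.  First we note that Theorem \ref{ACC} fails for uncountable $\Gamma$, even for an abelian group acting on a countable set.

\begin{xpl}
Let $\Z^\N$ act on $\N\times\Z$ by $g(N,m)=(N,m+g_N)$.  By Theorem \ref{OrderTypes}, for each $N$ we have $p^N_0,\ldots,p^N_N\in\beta\Z$ with strictly increasing orbit closures.  Fix a free ultrafilter $w$ on $\N$.  Writing $A_N=\{m:(N,m)\in A\}$, define ultrafilters on $\N\times\Z$ by
\[y_n=\{A:\{N\geq n:A_N\in p^N_n\}\in w\}.\]
Take $A\in y_n$.  For each $N>n$ with $A_N\in p^N_n$, we can choose $g_N\in\Z$ with $A_N\in g_N+p^N_{n+1}$.  Then $A\in gy_{n+1}$, which shows that $y_n\in\mathcal{O}(y_{n+1})$.

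On the other hand, for each $N>n$, we can choose $B_N\in p^N_{n+1}$ belonging to no translate of $p^N_n$.  The set $B$ with these sections belongs to $y_{n+1}$ but to no translate of $y_n$.  Thus $\mathcal{O}(y_n)\subsetneq\mathcal{O}(y_{n+1})$, for all $n$.
\end{xpl}

That action is far from free.  For a group acting on itself, we obtain infinite chains from a large cardinal.

\begin{thm}\label{Measurable}
If $\kappa$ is a measurable cardinal and $G$ is any group with $|G|\geq\kappa$ then $\beta G$ has an infinite strictly increasing sequence of principal left ideals.
\end{thm}

\begin{proof}
Recursively choose $g_\alpha\in G$, for $\alpha<\kappa$, outside the subgroup $G_\alpha$ generated by $\{g_\gamma:\gamma<\alpha\}$.  Let $H=\bigcup_{\alpha<\kappa}G_\alpha$.  Call $g_{\alpha_1}\cdots g_{\alpha_l}$ a \emph{word of length $l$} if $\alpha_1<\cdots<\alpha_l$, where the identity is the word of length $0$.

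Suppose $g\in G_\gamma$, $m$ is a word of length $l$ with all indices at least $\gamma$, and $gm$ is a word of length $l'$.  We claim that
\begin{equation}\label{Words}
l'\geq l\quad\textrm{and}\quad g\textrm{ is a word of length }l'-l.
\end{equation}
This is clear if $l=0$.  Otherwise, let $\alpha$ be the last index of $m$, so $gm\in G_{\alpha+1}\setminus G_\alpha$.  The word representing $gm$ must then also have last index $\alpha$, and the claim follows by cancelling $g_\alpha$ and using induction.  As no word of positive length is the identity, the case $g=1$ shows that the length of a word is well-defined.

Let $u\in\beta G$ be the image of a free $\kappa$-complete ultrafilter on $\kappa$ under $\alpha\mapsto g_\alpha$.  By induction on $l\geq1$, the power $u^l$ contains the set of words of length $l$ with all indices at least $\gamma$, for every $\gamma<\kappa$.  Fix a free ultrafilter $w$ on $\N$ and let
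\[y_n=\lim_{k\rightarrow w}u^{2^k-n},\]
ignoring the finitely many $k$ with $2^k\leq n+1$.

We claim that $uy_{n+1}=y_n$.  Given $A\subseteq G$, let $R_k=\{g:g^{-1}A\in u^{2^k-n-1}\}$.  As $u$ is countably complete, $u$-almost every $g$ satisfies
\[\{k:g\in R_k\}=\{k:R_k\in u\}=\{k:A\in u^{2^k-n}\}.\]
The left hand side is in $w$ precisely when $g^{-1}A\in y_{n+1}$, and the right hand side is in $w$ precisely when $A\in y_n$.  This proves the claim, so $(\beta G)y_n\subseteq(\beta G)y_{n+1}$.

To see that the inclusion is strict, let $D\in y_{n+1}$ be the set of words whose length has the form $2^k-n-1$.  It suffices to show that $g^{-1}D\notin y_n$, for every $g\in G$.  If $g\notin H$ then $g^{-1}D$ is disjoint from $H\in y_n$.  Otherwise $g\in G_\gamma$, for some $\gamma<\kappa$.  If $g^{-1}D\in u^{2^k-n}$ then $gm\in D$, for some word $m$ of length $2^k-n$ with all indices at least $\gamma$.  By \eqref{Words}, $g$ is then a word, and its length $j$ makes $2^k+j+1$ a power of $2$.  As $j$ depends only on $g$, this happens for at most finitely many $k$.  Thus $g^{-1}D\notin y_n$.
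\end{proof}

\begin{rmk}
So the chain condition in Corollary \ref{Rudin} cannot be proved for all groups, unless measurable cardinals are inconsistent.  We do not know whether it holds for every group smaller than the first measurable cardinal.
\end{rmk}

\end{document}
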